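\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\qed{{\hfill $\Box$ \bigskip}}

\title{\Large\bf A short proof of the strong law of large numbers\\
for a class of super-diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a supercritical super-diffusion on a bounded domain
$D\subset\R^d$, with an intrinsically ultracontractive mean semigroup and
a branching kernel satisfying
$\sup_{x\in D}\int_0^\infty(r\wedge r^2)\,n(x,\d r)<\infty$.
Liu, Ren and Song showed that $\la f,X_t\ra$, divided by its mean,
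converges almost surely. We derive their theorem from the Laplace
functional of $X$ and Doob's maximal inequality. The proof needs no
martingale measures, no truncation of jumps, no spine or skeleton, and no
$L\log L$ criterion.

\medskip
\noindent{\bf Keywords}\quad Super-diffusion, Laplace functional,
exponential martingale, principal eigenvalue, strong law of large numbers

\medskip
\noindent{\bf 2020 MR Subject Classification}\quad 60J68, 60F15, 60G57
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Strong laws for branching diffusions go back to Asmussen and Hering
\cite{AH}. For super-processes, weak limit theorems were obtained in
\cite{ET,EW} and almost sure ones in \cite{CRW}. Liu, Ren and Song
\cite{LRS} proved the strong law for super-diffusions on bounded domains
with a general branching mechanism. They first separate two cases by the
$L\log L$ criterion of \cite{LRS09}. In the non-degenerate case they write
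$\la f,X_t\ra$ as a stochastic integral and split it into a continuous
part, small jumps and large jumps. Each part is estimated along lattice
times, and again between lattice times.

Later work has extended the law in several directions. The papers
\cite{CRSZ,PY} assume a moment of order greater than one and reach
continuous time through resolvents. The papers \cite{EKW,CRY} transfer the
law from a skeleton particle system. Ren, Song and Zhang \cite{RSZ} obtain
a Seneta--Heyde version, without the $L\log L$ condition but with an extra
hypothesis on extinction, by constructing backward iterates of the
log-Laplace semigroup. For particle systems, the truncation method of
\cite{AH} has recently been developed further in \cite{BBC}.

The purpose of this paper is to give a short proof of the main theorem of
\cite{LRS}. It rests on two observations. First, the mass weighted by the
principal eigenfunction $\phi$ converges after normalization, because it is
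a nonnegative martingale. So lower bounds suffice: a lower bound for the
test function $\phi-g$ is an upper bound for $g$. Second, large jumps only
add mass, so they do not obstruct lower bounds. The Laplace functional shows
that downward deviations are exponentially unlikely, with no moment beyond
the first, and Doob's inequality makes this bound uniform over a time
interval. Thus one application of the Borel--Cantelli lemma handles all
large times.

The individual tools are not new. Looking back over a long fixed time, and
turning lower bounds into a limit by taking complements, are both devices
of \cite{AH}. Exponential martingales built from the Laplace functional were
used by Heyde \cite{H}, and for super-processes in \cite{RSZ}.
Lemma \ref{linear} below is a variant of \cite[Lemma 2.2]{RSZ}, and we
prove it in full. The last step, from countably many test functions to all
of them, is the usual one, as in \cite{CRW,LRS}. What we have not found in
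the literature is the use of a one-sided exponential maximal inequality in
place of the moment estimates.

We write ${\cal M}_F(D)$ for the finite measures on $D$ with the weak
topology, ${\cal M}_F(D)^0$ for the nonzero ones, and $\la f,\mu\ra$ for
$\int f\,\d\mu$. The subscript in $C_c(D)$ and $C_c^2(D)$ indicates compact
support in $D$. A probability measure and its expectation share one symbol.

\subsection{Model}

The setting is that of \cite{LRS}. Let $(\xi,\Pi_x)$ be the diffusion on
$\R^d$ with generator
$$
L=\tfrac12\nabla\cdot a\nabla+b\cdot\nabla ,
$$
where the matrix $a$ is symmetric and uniformly elliptic with entries in
$C_b^1(\R^d)$, and $b$ is bounded and Borel. Fix a bounded domain $D$ and a
bounded Borel function $\beta$. Let $\tau$ be the exit time of $\xi$ from
$D$, let $\xi^D$ be $\xi$ killed at $\tau$, and put
$$
P_tf(x)=\Pi_x\Big[e^{\int_0^t\beta(\xi_s)\d s}f(\xi_t);\ t<\tau\Big],
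\qquad x\in D.
$$
This semigroup has a bounded, continuous, strictly positive density
$p(t,x,y)$. Let $\lambda_1$ be the principal eigenvalue of its generator,
and let $\phi$ and $\widetilde\phi$ be the corresponding eigenfunctions of
the generator and its dual. They are bounded, continuous and strictly
positive on $D$ (see \cite[Proposition 2.3]{KS}), and
$$
P_t\phi=e^{\lambda_1t}\phi .
$$
We write $m(f)=\int_Df(y)\widetilde\phi(y)\,\d y$ and normalize so that
$\phi\le1$ and $m(\phi)=1$. The choice of normalization has no effect on
Theorem \ref{main}.

\begin{assumption}[intrinsic ultracontractivity]\label{IU}
To each $t>0$ there corresponds $c_t<\infty$ with
$p(t,x,y)\le c_t\phi(x)\widetilde\phi(y)$ on $D\times D$.
\end{assumption}

Kim and Song \cite[Theorem 2.7]{KS} showed that, under this assumption,
there are $c,\gamma>0$ such that
$|e^{-\lambda_1t}p(t,x,y)-\phi(x)\widetilde\phi(y)|\le
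ce^{-\gamma t}\phi(x)\widetilde\phi(y)$ for $t>1$ and $x,y\in D$. Hence, for
bounded Borel $f\ge0$,
\begin{equation}\label{mix}
\big|e^{-\lambda_1t}P_tf-m(f)\phi\big|\le ce^{-\gamma t}m(f)\phi,
\qquad t>1.
\end{equation}

The branching is described by
$$
\psi(x,u)=\tfrac12\alpha(x)u^2+\int_0^\infty(e^{-ru}-1+ru)\,n(x,\d r),
\qquad x\in D,\ u\ge0,
$$
where $\alpha\ge0$ is Borel, $n$ is a kernel from $D$ to $(0,\infty)$, and
\begin{equation}\label{K}
K:=\sup_{x\in D}\Big(\tfrac12\alpha(x)+
\int_0^\infty(r\wedge r^2)\,n(x,\d r)\Big)<\infty .
\end{equation}
Note that $\psi(x,\cdot)$ is nonnegative and nondecreasing. We denote by
$(\Omega,{\cal F}_t,X_t,\P_\mu)$ the super-process with spatial motion
$\xi^D$ and branching mechanism $\psi(x,u)-\beta(x)u$.

\subsection{Laplace Functional and Main Result}

We use only the following basic description of $X$; see
\cite[Theorem 2.23, Proposition 2.27 and Theorem 5.12]{Li}. It is a Markov
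process in ${\cal M}_F(D)$ with right continuous paths, and for bounded
Borel $f\ge0$,
\begin{equation}\label{laplace}
\P_\mu e^{-\la f,X_t\ra}=e^{-\la V_tf,\mu\ra},\qquad
\P_\mu\la f,X_t\ra=\la P_tf,\mu\ra ,
\end{equation}
where $V_tf$ is the unique nonnegative locally bounded solution of
\begin{equation}\label{mild}
V_tf+\int_0^tP_s\big[\psi(\cdot,V_{t-s}f(\cdot))\big]\,\d s=P_tf .
\end{equation}
In particular $V_tf\le P_tf$. By \eqref{laplace} and the Markov property,
$$
M_t:=e^{-\lambda_1t}\la\phi,X_t\ra
$$
is a nonnegative right continuous martingale. So, under every $\P_\mu$, it
converges almost surely to $M_\infty:=\limsup_{t\to\infty}M_t$, and this
limit is finite.

Here is the theorem to be proved.

\begin{thm}\label{main}
Let Assumption \ref{IU} hold and let $\lambda_1>0$. There is an event
$\Omega_0$, with $\P_\mu(\Omega_0)=1$ for all $\mu\in{\cal M}_F(D)^0$, that
has the following property. If $f\ge0$ is a Borel function on $D$ which is
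continuous Lebesgue-almost everywhere, is not almost everywhere zero, and
has $f/\phi$ bounded, then
\begin{equation}\label{slln}
\lim_{t\to\infty}\frac{\la f,X_t\ra(\omega)}{\P_\mu\la f,X_t\ra}
=\frac{M_\infty(\omega)}{\la\phi,\mu\ra}
\qquad\mbox{for all }\omega\in\Omega_0,\ \mu\in{\cal M}_F(D)^0 .
\end{equation}
\end{thm}

Since $\phi$ is continuous and strictly positive, $f/\phi$ is bounded
whenever $f$ is bounded with compact support. Hence Theorem \ref{main}
contains the main theorem of \cite{LRS} (Theorem 1.3 of the arXiv version).
Indicator functions give the following special case.

\begin{corollary}
On the event $\Omega_0$ of Theorem \ref{main}, the ratio
$X_t(B)/\P_\mu[X_t(B)]$ tends to $M_\infty/\la\phi,\mu\ra$ for every
relatively compact Borel set $B\subset D$ that has positive Lebesgue measure
and a Lebesgue-null boundary.
\end{corollary}

\begin{remark}\rm
The $L\log L$ criterion of \cite{LRS09} decides whether $M_\infty$ vanishes
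almost surely. Theorem \ref{main} holds in both cases, and the proof below
does not distinguish between them.
\end{remark}

\section{Proof of Theorem \ref{main}}

Throughout this section Assumption \ref{IU} holds and $\lambda_1>0$. The
main step concerns a single smooth test function.

\begin{thm}\label{smooth}
If $f\in C_c^2(D)$ and $\mu\in{\cal M}_F(D)^0$, then
$$
\lim_{t\to\infty}e^{-\lambda_1t}\la f,X_t\ra=m(f)M_\infty,
\qquad\P_\mu\mbox{-a.s.}
$$
\end{thm}

Its proof uses three lemmas. The first two are deterministic, and describe a
long and a short time step respectively.

\begin{lemma}\label{linear}
Let $g$ be Borel with $0\le g\le\phi$, and let $\eps>0$. There are $T>1$ and
$\theta>0$ such that
$$
V_T(\theta g)\ge\theta e^{\lambda_1T}\big(m(g)-\eps\big)\phi .
$$
\end{lemma}

\noindent{\bf Proof:} By \eqref{mix} we can fix $T>1$ with
$e^{-\lambda_1T}P_Tg\ge(m(g)-\eps/2)\phi$. For $0<z\le1$ put
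$\theta=ze^{-\lambda_1T}$ and $h_z(x)=\psi(x,z\phi(x))/z$. For $s\le T$ we
have $V_s(\theta g)\le\theta P_s\phi\le z\phi$. So \eqref{mild} and the
monotonicity of $\psi(x,\cdot)$ give
\begin{equation}\label{error}
V_T(\theta g)\ge z\Big(\big(m(g)-\eps/2\big)\phi-\int_0^TP_sh_z\,\d s\Big).
\end{equation}
From $e^{-u}-1+u\le u\wedge u^2$ and $\phi\le1$ we get
$$
0\le h_z(x)\le\phi(x)\Big(\tfrac12\alpha(x)z+
\int_0^\infty(r\wedge zr^2)\,n(x,\d r)\Big)\le K\phi(x).
$$
By dominated convergence, as $z\downarrow0$, we have $h_z\to0$ pointwise and
then $m(h_z)\to0$.

Let $0<\delta<1$. For $s\le\delta$ use $P_sh_z\le Ke^{\lambda_1s}\phi$. For
$s>\delta$, Assumption \ref{IU} gives
$P_sh_z=P_{s-\delta}P_\delta h_z\le c_\delta m(h_z)e^{\lambda_1s}\phi$. Thus
$$
\int_0^TP_sh_z\,\d s\le e^{\lambda_1T}\big(K\delta+Tc_\delta m(h_z)\big)\phi .
$$
Choose $\delta$, and then $z$, so that the right side is at most
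$\eps\phi/2$. As $z=\theta e^{\lambda_1T}$, the lemma follows from
\eqref{error}. \qed

\begin{lemma}\label{short}
Let $g=\frac12\phi+f$ with $f\in C_c^2(D)$, and let $\eps>0$. There is
$\sigma\in(0,1)$ such that $P_sg\le g+\eps\phi$ for $0\le s\le\sigma$.
\end{lemma}

\noindent{\bf Proof:} The function $(L+\beta)f$ is bounded and has compact
support in $D$, so $|(L+\beta)f|\le C\phi$ for some constant $C$. Since
$f(\xi_\tau)=0$, Dynkin's formula gives
$$
P_sf-f=\int_0^sP_u(L+\beta)f\,\d u\le Cse^{\lambda_1s}\phi .
$$
It remains to add $\frac12(P_s\phi-\phi)=\frac12(e^{\lambda_1s}-1)\phi$ and
take $s$ small. \qed

The third lemma is the only probabilistic estimate we need.

\begin{lemma}\label{doob}
Let $h\ge0$ be bounded and Borel, let $s\ge0$ and $T,k>0$, and let
$I\subset[s,s+T]$ be countable. For every $\mu\in{\cal M}_F(D)^0$,
$$
\P_\mu\Big(\la P_{s+T-t}h,X_t\ra<\la V_Th,X_s\ra-k
\ \mbox{ for some }t\in I\Big)\le e^{-k}.
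$$
\end{lemma}

\noindent{\bf Proof:} For $t\in[s,s+T]$ put
$$
Z_t=\exp\big\{\la V_Th,X_s\ra-\la V_{s+T-t}h,X_t\ra\big\}.
$$
By \eqref{laplace} and the Markov property,
$Z_t=\P_\mu[Z_{s+T}\,|\,{\cal F}_t]$. As $Z_s=1$, this is a nonnegative
martingale with mean one. Because $V_{s+T-t}h\le P_{s+T-t}h$, the event in
the lemma implies $\sup_{t\in I}Z_t>e^k$. Now apply Doob's maximal
inequality. \qed

\noindent{\bf Proof of Theorem \ref{smooth}}\quad After multiplying $f$ by a
positive constant, we may assume $|f|\le\phi/2$. Let $g$ be either of the
functions $\frac12\phi\pm f$, so that $0\le g\le\phi$. It is enough to prove
\begin{equation}\label{lower}
\liminf_{t\to\infty}e^{-\lambda_1t}\la g,X_t\ra\ge m(g)M_\infty,
\qquad\P_\mu\mbox{-a.s.}
\end{equation}
Indeed, $e^{-\lambda_1t}\la g,X_t\ra=\frac12M_t\pm e^{-\lambda_1t}\la f,X_t\ra$
and $m(g)=\frac12\pm m(f)$. Since $M_t\to M_\infty<\infty$, the two signs in
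\eqref{lower} give the lower and the upper bound in the theorem.

Fix $\eps>0$. Take $T,\theta$ from Lemma \ref{linear} and $\sigma$ from
Lemma \ref{short}, and put $t_k=k\sigma+T$ for $k=1,2,\dots$. Apply
Lemma \ref{doob} with $h=\theta g$ and $s=k\sigma$. By the Borel--Cantelli
lemma, almost surely, for all large $k$ and all rational
$t\in[k\sigma,t_k]$,
$$
\la P_{t_k-t}g,X_t\ra
\ge\frac{\la V_T(\theta g),X_{k\sigma}\ra-k}{\theta}
\ge e^{\lambda_1t_k}\big(m(g)-\eps\big)M_{k\sigma}-\frac k\theta ,
$$
where the second inequality is Lemma \ref{linear}.

As $\sigma<T$, this applies to rational $t\in[t_k-\sigma,t_k]$. For such
$t$, Lemma \ref{short} bounds the left side by $\la g+\eps\phi,X_t\ra$,
which is nonnegative. Multiplying by $e^{-\lambda_1t_k}\le e^{-\lambda_1t}$,
we obtain
$$
e^{-\lambda_1t}\la g,X_t\ra+\eps M_t
\ge\big(m(g)-\eps\big)M_{k\sigma}-\frac k\theta\,e^{-\lambda_1t_k}.
$$
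The intervals $[t_k-\sigma,t_k]$ cover $[T,\infty)$, and
$ke^{-\lambda_1t_k}\to0$ because $\lambda_1>0$. Hence, almost surely,
$$
\liminf_{t\to\infty,\ t\in{\mathbb Q}}e^{-\lambda_1t}\la g,X_t\ra
\ge\big(m(g)-2\eps\big)M_\infty .
$$
Since $g$ is bounded and continuous, $t\mapsto\la g,X_t\ra$ is right
continuous, and the restriction to rational $t$ can be dropped. Letting
$\eps\downarrow0$ along a sequence proves \eqref{lower}. \qed

It remains to choose one exceptional set for all test functions and all
initial measures.

\bigskip
\noindent{\bf Proof of Theorem \ref{main}}\quad The set
$\{f/\phi:f\in C_c^2(D)\}$ is dense in $C_c(D)$ for the supremum norm, as one
sees by mollifying $h\phi$ for $h\in C_c(D)$. Since $C_c(D)$ is separable,
there is a countable ${\cal G}\subset C_c^2(D)$ such that
$\{f/\phi:f\in{\cal G}\}$ is still dense. Put
$$
\Omega_0=\Big\{M_t\to M_\infty<\infty,\ \mbox{ and }\
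e^{-\lambda_1t}\la f,X_t\ra\to m(f)M_\infty\ \mbox{ for all }f\in{\cal G}\Big\}.
$$
This event does not depend on $\mu$, and by Theorem \ref{smooth} it has
probability one under every $\P_\mu$.

Fix $\omega\in\Omega_0$ and consider the finite measures
$$
\nu_t(\d x)=e^{-\lambda_1t}\phi(x)X_t(\d x),\qquad
\nu(\d x)=M_\infty\phi(x)\widetilde\phi(x)\,\d x .
$$
We have $\nu_t(D)=M_t\to\nu(D)$. Also $\la h,\nu_t\ra\to\la h,\nu\ra$ for
$h$ in a dense subset of $C_c(D)$, and therefore for all $h\in C_c(D)$.
Vague convergence together with convergence of the total masses is weak
convergence. By the portmanteau theorem, $\la h,\nu_t\ra\to\la h,\nu\ra$ for
every bounded Borel $h$ that is continuous $\nu$-almost everywhere. For $f$
as in the theorem we may take $h=f/\phi$, which gives
$$
e^{-\lambda_1t}\la f,X_t\ra(\omega)\longrightarrow m(f)M_\infty(\omega).
$$
On the other hand, by \eqref{laplace} and \eqref{mix},
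$$
e^{-\lambda_1t}\P_\mu\la f,X_t\ra=\la e^{-\lambda_1t}P_tf,\mu\ra
\longrightarrow m(f)\la\phi,\mu\ra>0 .
$$
Dividing one limit by the other yields \eqref{slln}. \qed

\begin{remark}\rm
The arXiv version of \cite{LRS} passes through an intermediate statement,
its Theorem 2.1, which asserts that
$e^{-\lambda_1t}\la\phi f,X_t\ra\to m(\phi f)M_\infty$ almost surely for each
bounded Borel $f$, with no continuity hypothesis. The argument there uses
that $\phi^{-1}e^{-\lambda_1s}P_s(\phi f)\to f$ uniformly as $s\to0$. This
fails for the indicator of a small ball, since the approximating functions
are continuous. We neither use nor claim that statement. For
Theorem \ref{main}, the one-sided estimate of Lemma \ref{short} for smooth
functions is enough.
\end{remark}

\end{document}
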